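# Commuting Difference Operators for Multiplicity Free Spaces by Conjugation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The eigenvalues of the Capelli operators on a multiplicity free space are values of polynomials $p_\lambda$ which are invariant under a finite reflection group and are characterized by interpolation conditions. In [Kn2], Knop studied these polynomials and their deformations on the basis of nine axioms. His main theorem ([Kn2] Thm. 5.8) starts from one explicit difference operator $L$. It says that the series $D_h=\exp(\operatorname{ad}L)(h)$ breaks off for every invariant polynomial $h$, that the resulting difference operators commute, and that the $p_\lambda$ are their joint eigenfunctions. For shifted Jack polynomials such operators had been found in [KS].

The hard part is that the series breaks off. In [Kn2] this is reached through a spectral analysis of the difference Euler operator, a path formula for the values of $p_\lambda$, an extra vanishing theorem, and a second path formula for Pieri coefficients. These coefficients are then matched with those of $D_h$ at a reflected set of points, using a dual cut-off lemma and a product identity for virtual dimensions. The sequel [Kn3] takes the theorem over from [Kn2], and we know of no other proof in this generality.

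In this paper we prove the full theorem without these steps. The idea is to exponentiate $L$ itself. This is impossible on polynomials, but it is harmless on the space of *all* functions on the interpolation nodes, because the nodes are arranged in finite levels and $L$ raises the level by one. We show directly:

> $e^L$ maps the functions supported on the levels $\le d$ onto the invariant polynomials of degree $\le d$.

The $p_\lambda$ are then the images of the delta functions, and $D_h$ is $e^Lhe^{-L}$. The series breaks off because multiplication by $h$ raises degrees by only $\deg h$. Section 3 contains three elementary lemmas on $L$, and sections 4 and 5 contain the argument just described. They use nothing beyond linear algebra and basic facts on finite reflection groups.

Several ingredients come from earlier work. The operator $L$ is Knop's. So are the lemmas of section 3, which we prove again, except for the treatment of non-regular parameters in Lemma 3.2. Deforming an annihilating polynomial in the parameter is also a device of his. Written out in matrix entries, our formula for $p_\lambda$ is his first path formula, which is closely related to identities of Yan and Benson–Ratcliff (see [BR]). In rank one it is the familiar fact that Pascal's matrix is an exponential [CV]. The inverse matrix occurs in [Kn3] §5, where it is obtained as a consequence of the main theorem. Triangular matrices of binomial coefficients are used for structure constants by Sahi [Sa] and Chen–Sahi [CS]. Closest in spirit is Shibukawa's proof [Sh] for shifted Jack polynomials. He conjugates the Sekiguchi operators by a translation, and so needs those operators and the binomial formula as input. What is new here is to prove the displayed statement first and to read off the whole theorem from it.

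Finally, Knop asks in [Kn2] §7 for a conceptual proof that the polynomials of an actual multiplicity free space satisfy commuting difference equations. The same argument provides one, and we add it in section 6. We do not revisit his separate, case-by-case result that these spaces satisfy the axioms.

## 2. The setting

We recall the framework of [Kn2]. Let $\Gamma\ne0$ be a lattice with basis $\Sigma$, let $W\subseteq\operatorname{Aut}\Gamma$ be a finite group, and let $\ell\in\Gamma$. Put $V:=\operatorname{Hom}(\Gamma,\mathbb C)$. The basis $\Sigma^\vee\subset V$ dual to $\Sigma$ generates a lattice $\Gamma^\vee$ and a monoid $\Lambda_+$. We write $\mathcal P^W$ for the algebra of invariant polynomials on $V$ and $\mathcal P^W_d$ for its elements of degree $\le d$.

Let $\Delta$ be the set of primitive $\alpha\in\Gamma$ whose kernel is the mirror of a reflection $s_\alpha\in W$, and let $\Phi:=W\Sigma$. The elements of $\Delta$ and $\Phi$ which are non-negative on $\Sigma^\vee$ form $\Delta^+$ and $\Phi^+$. Put
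$$\Sigma_1^\vee:=\{\eta\in\Sigma^\vee\mid\ell(\eta)=1\},\qquad \Lambda_1:=W\Sigma_1^\vee,\qquad\Lambda_+(d):=\{\mu\in\Lambda_+\mid\ell(\mu)\le d\}.$$

The parameter space $V_0$ consists of the $\rho\in V$ such that $\omega_1(\rho)=\omega_2(\rho)$ whenever $\omega_1,\omega_2\in\Sigma$ and $\omega_1\in\pm W\omega_2$. Each $\rho\in V_0$ defines a $W$-invariant function $k$ on $\Phi$ by $k_{w\omega}:=\omega(\rho)$, $\omega\in\Sigma$. We call $\rho$ *dominant* if no $\alpha(\rho)$, $\alpha\in\Delta^+$, is a negative integer, and *regular* if none is zero.

The following axioms are in force up to the end of section 5.

- **C1** $W$ is a reflection group.
- **C2** $\Delta=\Delta^+\cup(-\Delta^+)$.
- **C3** $\Phi\subseteq\Phi^+\cup(-\Phi^+)$.
- **C4** $\ell$ is $W$-invariant.
- **C5** $\sum\Phi^+-\sum\Delta^+=\ell$.
- **C6** $\ell$ is positive on $\Sigma^\vee$.
- **C7** The elements of $\Delta\cup\Phi$ take only the values $0,\pm1$ on $\Sigma_1^\vee$ (hence on $\Lambda_1$).
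- **C8** A $W$-invariant linear function which vanishes on $\Sigma_1^\vee$ is zero.
- **C9** For at least one regular dominant $\rho\in V_0$, each $\lambda\in\Lambda_+$ admits exactly one $p\in\mathcal P^W$ of degree $\ell(\lambda)$ with $p(\rho+\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda_+(\ell(\lambda))$.

We note some immediate consequences. The sets $\Lambda_+(d)$ are finite, $\Sigma_1^\vee$ is not empty, and $\ell=1$ on $\Lambda_1$. By **C2**, $\Lambda_+$ lies in a closed Weyl chamber, so it meets each $W$-orbit at most once. The regular dominant $\rho$ are dense in $V_0$, since they form the complement of countably many affine subspaces, all proper by **C9**.

Moreover, for the $\rho$ of **C9** the evaluation map
$$\mathrm{ev}_d:\mathcal P^W_d\to\mathbb C^{\Lambda_+(d)},\qquad g\mapsto\big(g(\rho+\mu)\big)_\mu$$
is bijective. It is onto because the polynomials of **C9** have a unitriangular matrix of values. It is injective because a small multiple of an element of the kernel can be added to the polynomial belonging to $\lambda=d\eta$, $\eta\in\Sigma_1^\vee$. In particular,
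$$\dim\mathcal P^W_d=\#\Lambda_+(d).\tag{1}$$

## 3. The operator $L$

A *difference operator* is a finite sum $\sum_{\tau\in\Gamma^\vee}a_\tau(z)T_\tau$ with rational coefficients, where $(T_\tau g)(z):=g(z-\tau)$. Functions are identified with multiplication operators. For $\rho\in V_0$ put
$$L:=\sum_{\eta\in\Lambda_1}f_\eta(z)T_\eta,\qquad f_\eta(z):=\frac{\prod_{\omega\in\Phi,\ \omega(\eta)>0}(\omega(z)-k_\omega)}{\prod_{\alpha\in\Delta,\ \alpha(\eta)>0}\alpha(z)}.$$
We regard $f_\eta$ as a rational function of $(z,\rho)\in V\times V_0$. Clearly $f_{w\eta}(wz)=f_\eta(z)$.

**3.1. Lemma.** *Let $g\in\mathcal P^W$ and let $S\subseteq\Lambda_1$ be stable under $s_\alpha$. Then $\sum_{\eta\in S}f_\eta T_\eta g$ has no pole along $\alpha(z)=0$. In particular, $Lg$ lies in $\mathcal P^W$ and depends polynomially on $\rho$.*

*Proof:* The sum is $s_\alpha$-invariant and has at most a simple pole along the mirror. Its product with $\alpha(z)$ changes sign under $s_\alpha$ and therefore vanishes there. ∎

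**3.2. Lemma.** *Let $\rho$ be dominant. There are numbers $c_{\mu\nu}$, zero unless $\mu-\nu\in\Lambda_1$, such that*
$$(Lg)(\rho+\mu)=\sum_{\nu\in\Lambda_+}c_{\mu\nu}\,g(\rho+\nu)\qquad\text{for all }g\in\mathcal P^W,\ \mu\in\Lambda_+.\tag{2}$$
*If $\rho$ is also regular, one can take $c_{\mu\nu}=f_{\mu-\nu}(\rho+\mu)$ for $\mu-\nu\in\Lambda_1$.*

*Proof:* First let $\rho$ be regular dominant, so that no denominator vanishes at $\rho+\mu$. If $\eta\in\Lambda_1$ and $\mu-\eta\notin\Lambda_+$, then some $\omega\in\Sigma$ satisfies $0\le\omega(\mu)<\omega(\eta)$. By **C7**, $\omega(\mu)=0$. Thus the factor $\omega(z)-k_\omega=\omega(z-\rho)$ forces $f_\eta(\rho+\mu)=0$. This proves (2) in the regular case.

The general case follows by continuity, once we show that $f_{\mu-\nu}(\rho+\mu)$ extends continuously to all dominant $\rho$ when $\mu,\nu\in\Lambda_+$. Let $W_\mu$ be the stabilizer of $\mu$, and let $F$ be the sum of the $f_\eta$ over the orbit $W_\mu(\mu-\nu)$. For $\eta$ in this orbit, $\mu-\eta$ is conjugate to $\nu$, so it lies in $\Lambda_+$ only if $\eta=\mu-\nu$. Hence $f_{\mu-\nu}(\rho+\mu)=F(\rho+\mu)$ for regular dominant $\rho$. By Lemma 3.1, the denominator of $F$ involves only roots $\alpha\in\Delta^+$ with $\alpha(\mu)>0$. These do not vanish at $\rho+\mu$ for any dominant $\rho$. ∎

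**3.3. Lemma.** *For all $\rho\in V_0$, the operator $E:=\ell-L$ preserves each $\mathcal P^W_d$.*

*Proof:* Let $\eta\in\Sigma_1^\vee$. By **C2**, **C3** and **C7**, the numerator of $f_\eta$ has $\sum_{\omega\in\Phi^+}\omega(\eta)$ factors and the denominator has $\sum_{\alpha\in\Delta^+}\alpha(\eta)$. By **C5**, $f_\eta$ is therefore homogeneous of degree one in $(z,\rho)$, and so are its $W$-conjugates. Thus the polynomial $L(1)$ is a linear form in $(z,\rho)$.

By (2) with $\mu=0$, this form vanishes for $z=\rho$. Hence $L(1)=\ell'(z-\rho)$ with $\ell'$ linear and invariant. By (2) with $\mu=\eta\in\Sigma_1^\vee$, we have $\ell'(\eta)=f_\eta(\rho+\eta)$ for regular dominant $\rho$. As $\rho\to0$, each factor on the right tends to $1$. So $\ell'=\ell$ by **C8**, and
$$Eg=\ell(\rho)\,g+\sum_{\eta\in\Lambda_1}f_\eta\cdot(g-T_\eta g).$$
Every term is a rational function of degree at most $\deg g$. ∎

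## 4. Interpolation

Let $\rho$ be dominant and let $\mathcal C$ be the space of all functions on $\rho+\Lambda_+$. This set is Zariski dense in $V$, so restriction makes $\mathcal P^W$ a subalgebra of $\mathcal C$. We call $\ell(\mu)$ the *level* of the point $\rho+\mu$. Let $\delta_\lambda$ be the characteristic function of $\rho+\lambda$, and let $\mathcal C_d$ be the span of the $\delta_\lambda$ with $\ell(\lambda)\le d$.

Formula (2) extends $L$ from $\mathcal P^W$ to $\mathcal C$. The extension raises the level by one: $Lu$ vanishes on level $0$, and its values on level $d+1$ depend only on the finitely many values of $u$ on level $d$. Hence the series $e^{\pm L}$ are finite on each level and define mutually inverse operators on $\mathcal C$. They are *unitriangular*: if $u$ vanishes below level $d$, then $e^{\pm L}u$ agrees with $u$ on all levels $\le d$.

For the same reason, the formal identity
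$$e^{\pm L}\,h\,e^{\mp L}=\sum_{m\ge0}\frac{(\pm1)^m}{m!}(\operatorname{ad}L)^m(h)\tag{3}$$
holds on $\mathcal C$ for every function $h$. Its $m$-th term raises the level by exactly $m$. Since $[L,\ell]=-L$, a special case is
$$e^L\,\ell\,e^{-L}=\ell-L=E.\tag{4}$$

**4.1. Theorem.** *Let $\rho$ be dominant. Then $\mathcal P^W_d=e^L\mathcal C_d$ for all $d$.*

*Proof:* Put $q(t):=\prod_{i=0}^d(t-\ell(\rho)-i)$. The function $q(\ell)$ vanishes precisely on the levels $\le d$, and $q(E)=e^Lq(\ell)e^{-L}$ by (4). Therefore the kernel of $q(E)$ in $\mathcal C$ is $e^L\mathcal C_d$, and every function in its image vanishes on the levels $\le d$.

Let $g\in\mathcal P^W_d$. By Lemma 3.3, $q(E)g$ belongs to $\mathcal P^W_d$, and we have just seen that $\mathrm{ev}_d$ kills it. Thus $q(E)g=0$ for all dominant $\rho$ with $\det\mathrm{ev}_d\ne0$. These are dense in $V_0$, because the determinant is a polynomial in $\rho$ which is non-zero by **C9**. Since $q(E)g$ is polynomial in $\rho$, it vanishes for every $\rho$. This shows $\mathcal P^W_d\subseteq e^L\mathcal C_d$ for all dominant $\rho$, and (1) gives equality. ∎

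**4.2. Corollary.** *Let $\rho$ be dominant. The functions $p_\lambda:=e^L\delta_\lambda$, $\lambda\in\Lambda_+$, form a basis of $\mathcal P^W$. Moreover, $p_\lambda$ is the only invariant polynomial of degree $\le\ell(\lambda)$ with $p_\lambda(\rho+\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda_+(\ell(\lambda))$.*

*Proof:* The first assertion is clear from the theorem. For the second, let $d=\ell(\lambda)$ and $u\in\mathcal C_d$. By unitriangularity, $e^Lu$ agrees with $\delta_\lambda$ on the levels $\le d$ if and only if $u=\delta_\lambda$. ∎

## 5. The commuting operators

To return from functions on the nodes to difference operators we use a standard fact.

**5.1. Lemma.** *For every finite $S\subset\Gamma^\vee$ there are $g_\sigma\in\mathcal P^W$, $\sigma\in S$, with $\det\big(g_\sigma(z-\tau)\big)_{\sigma,\tau\in S}\not\equiv0$. In particular, a difference operator which kills $\mathcal P^W$ is zero.*

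*Proof:* For $\sigma\ne\tau$ and $w\in W$, the equation $w(z-\sigma)=z-\tau$ fails for generic $z$. So for some $z_0$ the points $z_0-\tau$, $\tau\in S$, lie in distinct orbits. Interpolation followed by averaging over $W$ yields invariants with $g_\sigma(z_0-\tau)=\delta_{\sigma\tau}$. ∎

Let $\Lambda$ be the monoid generated by $\Lambda_1$. For $h\in\mathcal P^W$ and $\tau\in\Lambda$ with $\ell(\tau)=m$, Knop defines
$$b^h_\tau(z):=\sum_{\tau_*}\Big[\sum_{i=0}^m\frac{(-1)^{m-i}}{i!\,(m-i)!}\,h(z-\tau_i)\Big]\prod_{j=1}^mf_{\tau_j-\tau_{j-1}}(z-\tau_{j-1}).$$
Here $\tau_*$ ranges over the sequences $0=\tau_0,\tau_1,\dots,\tau_m=\tau$ with steps in $\Lambda_1$. Multiplying out the powers of $L$ shows
$$\frac1{m!}(\operatorname{ad}L)^m(h)=\sum_{i=0}^m\frac{(-1)^{m-i}}{i!\,(m-i)!}\,L^ihL^{m-i}=\sum_{\ell(\tau)=m}b^h_\tau(z)T_\tau.\tag{5}$$

**5.2. Theorem** (Knop). *Let $\rho\in V_0$.*

*a) Let $h\in\mathcal P^W$. Then $(\operatorname{ad}L)^m(h)=0$ for $m>\deg h$, and $b_\tau^h=0$ for $\ell(\tau)>\deg h$. Thus $D_h:=\sum_{\tau\in\Lambda}b^h_\tau T_\tau$ is a difference operator. It equals $\exp(\operatorname{ad}L)(h)$ and preserves $\mathcal P^W$.*

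*b) The assignment $h\mapsto D_h$ is a homomorphism of algebras, so any two $D_h$ commute.*

*c) For dominant $\rho$, the basis $p_\lambda$ of $\mathcal P^W$ diagonalizes all $D_h$, with $D_hp_\lambda=h(\rho+\lambda)\,p_\lambda$.*

*Proof:* a) Let $m>n:=\deg h$, and assume first that $\rho$ is dominant. The polynomial $hp_\lambda$ has degree at most $\ell(\lambda)+n$. Theorem 4.1 therefore gives
$$e^{-L}he^L\,\delta_\lambda=e^{-L}(hp_\lambda)\in\mathcal C_{\ell(\lambda)+n}.$$
So this function vanishes on level $\ell(\lambda)+m$. By (3), that means $(\operatorname{ad}L)^m(h)\,\delta_\lambda=0$. This holds for all $\lambda$, and each value of $(\operatorname{ad}L)^m(h)\,u$ involves only finitely many values of $u$. Hence $(\operatorname{ad}L)^m(h)$ kills $\mathcal C$, and in particular every $g\in\mathcal P^W$.

By Lemma 3.1, $(\operatorname{ad}L)^m(h)\,g$ is polynomial in $\rho$, so it vanishes for all $\rho\in V_0$. By Lemma 5.1, the difference operator $(\operatorname{ad}L)^m(h)$ is zero. The other assertions follow from (5) and Lemma 3.1.

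b) The map $\operatorname{ad}L$ is a derivation of the algebra of difference operators. By the Leibniz rule, its exponential is multiplicative on the elements which are killed by one of its powers.

c) By (3), $D_h$ acts on $\mathcal P^W$ as $e^Lhe^{-L}$. Thus
$$D_hp_\lambda=e^L(h\,\delta_\lambda)=h(\rho+\lambda)\,p_\lambda.\qquad∎$$

**Remark:** The formulas from which [Kn2] derives the theorem now come as by-products. The matrix entries of $e^L$ are the values $p_\lambda(\rho+\mu)$, and those of $e^{-L}he^L$ are the coefficients of $hp_\lambda$ in the basis $p_\mu$. Expanding the exponentials gives the two path formulas ([Kn2] Thms. 3.8 and 4.2). It also shows that $p_\lambda(\rho+\mu)=0$ unless $\mu-\lambda\in\Lambda$.

## 6. Capelli operators

In this section the axioms are dropped. Let $G$ be a connected reductive group and $U$ a finite dimensional $G$-module such that $\mathbb C[U]=\bigoplus_{\lambda\in\Lambda_+}M^\lambda$ is multiplicity free. Here $M^\lambda$ is simple with lowest weight $-\lambda$. Let $\Gamma^\vee$ and $V$ be the group and the vector space spanned by the monoid $\Lambda_+$. The degree $\ell(\lambda)$ of $M^\lambda$ is additive in $\lambda$ and extends linearly to $V$.

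Let $\mathcal D(U)^G$ be the algebra of invariant differential operators with polynomial coefficients. We use the Harish-Chandra isomorphism ([Kn1] Thm. 4.8, in the form of [Kn3] Thm. 2.1), which does not depend on any classification:

*There are $\rho\in V$, a finite group $W\subseteq GL(V)$, and an algebra isomorphism $\mathcal D(U)^G\to\mathcal P^W$, $X\mapsto p_X$, such that $X$ acts on $M^\mu$ by the scalar $p_X(\rho+\mu)$.*

We identify the two algebras. The Capelli operator $X_\lambda$ is the invariant element of $M^\lambda\otimes(M^\lambda)^*$ which is the identity on $M^\lambda$. Here $(M^\lambda)^*$ is realized by constant coefficient operators of order $\ell(\lambda)$. Thus $X_\lambda$ kills all other $M^\mu$ with $\ell(\mu)\le\ell(\lambda)$. By Schur's lemma, the $X_\lambda$ with $\ell(\lambda)\le d$ span the invariant operators of order $\le d$. Put $p_\lambda:=p_{X_\lambda}$. In linear coordinates $x_i$ on $U$, define
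$$L(X):=\sum_ix_i\,X\,\partial_i\qquad(X\in\mathcal D(U)^G).$$
On normally ordered symbols this is multiplication by the invariant $\sum_i x_i\xi_i$, the operation in Yan's Pieri formula (see [BR]).

**6.1. Theorem.** *The map $L$ acts on $\mathcal P^W$ as a difference operator. For $h\in\mathcal P^W$ the series $D_h:=\exp(\operatorname{ad}L)(h)$ is finite. The $D_h$ commute, and $D_hp_\lambda=h(\rho+\lambda)\,p_\lambda$.*

*Proof:* Let $\pi_\nu$ be the projection of $\mathbb C[U]$ onto $M^\nu$. The operator $\sum_ix_i\pi_\nu\partial_i$ commutes with $G$, so it acts on $M^\mu$ by a scalar $c_{\mu\nu}$. With these scalars, (2) holds. If $c_{\mu\nu}\ne0$, then $\ell(\nu)=\ell(\mu)-1$ and $M^\nu$ occurs in $U\otimes M^\mu$. Hence $\mu-\nu$ lies in the finite set $S$ of weights $\eta\in\Gamma^\vee$ of $U$ with $\ell(\eta)=1$.

Choose $g_\sigma$ as in Lemma 5.1, which holds for any finite $W$. Define rational functions $f_\eta$ by the linear system
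$$Lg_\sigma=\sum_{\eta\in S}f_\eta\,T_\eta g_\sigma\qquad(\sigma\in S).$$
At each point $\rho+\mu$ where its determinant is non-zero, (2) forces $f_\eta(\rho+\mu)=c_{\mu,\mu-\eta}$, read as $0$ if $\mu-\eta\notin\Lambda_+$. These points are Zariski dense, so $L=\sum_\eta f_\eta T_\eta$ on all of $\mathcal P^W$.

As in section 4, formula (2) extends $L$ to $\mathcal C$, and (3) and (4) hold. The Euler vector field $\sum_ix_i\partial_i$ corresponds to $\ell-\ell(\rho)$. Therefore $E-\ell(\rho)$ is the map $X\mapsto\sum_ix_i[\partial_i,X]$, which applies the Euler field to the coefficients of $X$. Those of $X_\lambda$ are homogeneous of degree $\ell(\lambda)$, whence $Ep_\lambda=\ell(\rho+\lambda)p_\lambda$. By (4), $e^{-L}p_\lambda$ is supported on level $\ell(\lambda)$. By unitriangularity it equals $\delta_\lambda$.

Thus $e^L\mathcal C_d$ is the space of invariant operators of order $\le d$. Since orders add under multiplication, the proof of Theorem 5.2 applies to the given $\rho$, with order in place of degree. ∎

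**Remark:** This argument gives neither the product formula for $f_\eta$ nor the freedom to vary $\rho$. For those, one combines Theorem 5.2 with the verification of the axioms in [Kn2] §7.
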